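\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\rk}{rk}

\title{On hypersurfaces through a projective curve: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Harris and L'vovsky on the
curves that lie on the largest, and the second largest, number of
independent hypersurfaces of degree $m$. It is linear algebra over
the ring of binary forms, and it applies without change to singular
curves and in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

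The problem of bounding the number of equations of a projective
variety goes back to Castelnuovo and Fano, who treated quadrics.
Their results take the following form (see Section~1.1 for
conventions).

\begin{theorem}[Castelnuovo, Fano]\label{quadrics}
Let $X\subset\PP^n$ be a non-degenerate variety of codimension $c$.
Then $h^0(\I_X(2))\le c(c+1)/2$, with equality exactly when
$\deg X=c+1$. If $c\ge2$ and $h^0(\I_X(2))=c(c+1)/2-1$, then
$\deg X=c+2$, and the one-dimensional linear sections of $X$ are
linearly normal of arithmetic genus~$1$.
\end{theorem}

For curves, both assertions extend to hypersurfaces of any degree.
These extensions are the main results of L'vovsky's paper
\cite[Theorems 1.4 and 1.5]{L1}; the first is also due to Harris
(see \cite[Theorem 1.2]{P}).

\begin{theorem}[Harris, L'vovsky]\label{first}
Let $X\subset\PP^n$ be a non-degenerate curve and let $m\ge2$. Then
\[
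 h^0(\I_X(m))\le\binom{m+n}{n}-mn-1,
\]
with equality exactly when $X$ is a rational normal curve.
\end{theorem}

\begin{theorem}[L'vovsky]\label{second}
If, in addition, $X$ is not a rational normal curve, then
\[
 h^0(\I_X(m))\le\binom{m+n}{n}-m(n+1).
\]
For $(n,m)\ne(2,2)$, equality holds exactly when $X$ has degree
$n+1$ and arithmetic genus~$1$.
\end{theorem}

The pair $(n,m)=(2,2)$ is not excluded in \cite{L1}, but it has to
be: both sides vanish for every plane curve of degree at least $3$.
On the other hand, the smoothness assumed in \cite{L1} is not needed
(cf.\ \cite{L2,P}). Likewise, Theorem~\ref{quadrics} is
\cite[Theorems 1.2 and 1.3]{L1}, with the necessary condition
$c\ge2$ added and a misprint in the degree corrected.

Park \cite[Theorem 1.3(1),(2)]{P} found a common generalization of
these statements. Put
\[
 \varphi(m)=\binom{m+r}{r}+c\binom{m+r-1}{r},\qquad
 \psi(m)=\varphi(m)+\binom{m+r-2}{r}.
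\]

\begin{theorem}[Park]\label{park}
Let $X\subset\PP^n$ be a non-degenerate variety of dimension $r$ and
codimension $c$, and let $m\ge2$. If $\deg X=c+1$, then
$h^0(\I_X(m))=\binom{m+n}{n}-\varphi(m)$. Otherwise
$h^0(\I_X(m))\le\binom{m+n}{n}-\psi(m)$, and for $(c,m)\ne(1,2)$
equality holds exactly when $X$ is arithmetically Cohen--Macaulay of
degree $c+2$.
\end{theorem}

The purpose of this note is a simpler proof of Theorems~\ref{first}
and~\ref{second}. One application of Bertini's theorem then gives
Theorems~\ref{quadrics} and~\ref{park} as well.

The proof in \cite{L1} goes through the Pl\"ucker formula, a
classification of small sumsets, and the equations of monomial
curves. The other known route is Castelnuovo's method of hyperplane
sections \cite{H}. It gives the inequalities quickly, but the case
of equality calls for information on the position of the points of a
general section, which need not be linearly general in positive
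characteristic. Park, who also determines the next extremal cases,
uses semi-uniform position, the theorems of Clifford and
Riemann--Roch, and results on projective normality. For $m=2$ there
are further proofs by secant varieties \cite{Z}, by inner projections
\cite{HK}, and, in the language of function fields, by valuations
\cite{BCZ}.

None of these tools is used below. We project the curve to $\PP^1$
and view its coordinate ring as a module over the binary forms. The
two bounds are then the Hilbert functions of two explicit free
submodules (Corollary~\ref{free} and \eqref{dims}). If such a
submodule fills the ring in one degree $m\ge2$, it is the whole ring
(Proposition~\ref{equality}). For $m\ge3$ this is almost formal; for
$m=2$ it comes from the fact that a proper extension of vector spaces
over a field at least doubles the dimension of that field.

The closest earlier argument is that of Couvreur and Z\'emor
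\cite[Section 2]{CZ}. To study the case $m=2$, they extend scalars to
$k(x)$, prove the linear independence in Corollary~\ref{free} for a
suitable pencil, and apply Kneser's theorem for field extensions
\cite{HLX} to a stabilizer field. Stabilizer fields appear in
Lemma~\ref{rank} too, but Kneser's theorem does not. Studying a
coordinate ring over a Noether normalization is standard (see, e.g.,
\cite{CK}). Proposition~\ref{curve} is a form of the known fact that
hyperplane sections of an integral curve, taken as schemes, span
their hyperplanes. The last computation in Section~3 is familiar from
the theory of stretched local rings \cite{S}.

\subsection{Notation and conventions}
The ground field $k$ is algebraically closed, of any characteristic.
Varieties and curves are projective, reduced and irreducible, and may
be singular. Throughout, $X\subset\PP^n$ is a variety of dimension
$r\ge1$ and codimension $c$ that is \emph{non-degenerate}, i.e., lies
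in no hyperplane. A \emph{one-dimensional linear section} of $X$ is a
scheme $X\cap\Lambda$ of dimension $1$, where $\Lambda$ is a
$(c+1)$-plane.

The homogeneous coordinate ring $S=\bigoplus S_m$ of $X$ is a domain,
and
\[
 h^0(\I_X(m))=\binom{m+n}{n}-\dim S_m .
\]
If $X$ is a curve, then $\dim S_m=m\deg X+1-p_a(X)$ for $m\gg0$.

\section{Preliminaries on linear projections}

Choose homogeneous coordinates $x_0,\dots,x_r,z_1,\dots,z_c$ on
$\PP^n$ such that the $x_i$ have no common zero on $X$. The $x_i$
define a finite surjection $X\to\PP^r$, so $P=k[x_0,\dots,x_r]$ is a
polynomial subring of $S$. By a \emph{relation} we mean a homogeneous
identity
\begin{equation}\label{rel}
 af=a_0+a_1z_1+\dots+a_cz_c,\qquad a,a_0,\dots,a_c\in P,\quad f\in S,
\end{equation}
where $a=0$ is allowed. It is \emph{primitive} if $a,a_0,\dots,a_c$
have no common factor of positive degree.

\begin{definition}
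The coordinates are \emph{good} if $a$ divides all the $a_i$ in every
relation.
\end{definition}

Common factors can be cancelled in the domain $S$. So the coordinates
are good exactly when $a$ is a non-zero constant in every primitive
relation.

\begin{proposition}\label{curve}
If $X$ is a curve, any coordinates chosen as above are good.
\end{proposition}

\begin{proof}
Take a primitive relation of degree $t$ in which $a$ is not a
non-zero constant. The binary form $a$ has a linear factor, and after
a linear change of $x_0,x_1$ we may assume that this factor is $x_0$.
Then some $a_i$ is not divisible by $x_0$, and $t\ge1$. Collecting
the multiples of $x_0$ in \eqref{rel}, we get
\[
 x_1^{t-1}\ell=x_0g,
\]
where $g\in S_{t-1}$ and $\ell$ is a non-trivial linear combination
of $x_1,z_1,\dots,z_c$. Since $x_0$ and $x_1$ have no common zero,
the function $\ell/x_0=g/x_1^{t-1}$ is regular on all of $X$, hence
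equal to a constant $\lambda$. So $X$ lies in the hyperplane
$\ell=\lambda x_0$, a contradiction.
\end{proof}

Put $F=P+Pz_1+\dots+Pz_c\subset S$. The cases $a=0$ and $a\ne0$ of
the definition give the two halves of the following statement.

\begin{corollary}\label{free}
In good coordinates, $1,z_1,\dots,z_c$ are linearly independent over
$P$, and the graded $P$-module $S/F$ is torsion-free.\qed
\end{corollary}

\section{Free submodules of the coordinate ring}

In this section the coordinates are assumed to be good.

If all products $z_iz_j$ lie in $F$, then $F$ is a subring containing
$S_1$, so $F=S$. If $F\ne S$, we may therefore fix a product
$w=z_iz_j\notin F$; put $G=F+Pw$. By Corollary~\ref{free}, the
$P$-module $G$ is free with basis $1,z_1,\dots,z_c,w$. Counting
dimensions, we obtain for all $m\ge2$
\begin{equation}\label{dims}
 \begin{aligned}
  \dim S_m&=\dim F_m=\varphi(m)&&\text{if }F=S,\\
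  \dim S_m&\ge\dim G_m=\psi(m)>\varphi(m)&&\text{if }F\ne S.
 \end{aligned}
\end{equation}
It remains to see when the last line can begin with an equality.

\begin{proposition}\label{equality}
Suppose that $F\ne S$ and that $G_m=S_m$ for some $m\ge2$, where
$(c,m)\ne(1,2)$. Then $G=S$.
\end{proposition}

\begin{proof}
First, $G_j=S_j$ implies $G_{j-1}=S_{j-1}$. Indeed, for
$f\in S_{j-1}$ the elements $x_0f$ and $x_1f$ lie in $G$, and
$x_1(x_0f)=x_0(x_1f)$. Comparing coefficients in the basis of $G$
shows that all coefficients of $x_0f$ are divisible by $x_0$, so
$f\in G$. Thus $G_j=S_j$ for all $j\le m$.

Let $V$ be the $k$-span of $z_1,\dots,z_c$. Since $S_2\subset G$, we
have $VF\subset G$. It suffices to show that $Vw\subset G$, for then
$G$ contains $1$ and is stable under multiplication by every
coordinate. If $m\ge3$, this holds because $Vw\subset S_3=G_3$.

Now let $m=2$, so that $c\ge2$. As $S_2=F_2\oplus kw$, there is a
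symmetric bilinear form $B$ on $V$ such that
\[
 uv-B(u,v)\,w\in F\qquad\text{for all }u,v\in V.
\]

\begin{lemma}\label{rank}
$\rk B\ge(c+1)/2$.
\end{lemma}

\begin{proof}[Proof of the lemma]
Let $L\subset K$ be the fraction fields of $P$ and $S$, and let
$U\subset K$ be the $L$-span of $F$. Then $\dim_LU=c+1$ and
$w\notin U$. Put
\[
 E=\{\,e\in K\mid eU\subset U\,\}.
\]
This is an $L$-subalgebra of $K$, and $E\subset U$ because $1\in U$.
Being finite-dimensional, $E$ is a field, and $U$ is a vector space
over it. Since $w=z_iz_j\notin U$, the space $U$ is not a ring, so
$U\ne E$. Hence $\dim_LU\ge2\dim_LE$.

If $v\in\ker B$, then $vF\subset F$, so $v\in E$. The element $1$ and
a basis of $\ker B$ are linearly independent over $L$. Therefore
$c+1\ge2(1+c-\rk B)$, as required.
\end{proof}

In particular $\rk B\ge2$. So for any $z\in V$ the subspace
$\{v\mid B(z,v)=0\}$, which has codimension at most $1$, is not
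contained in $\ker B$. Choose $u,v\in V$ with $B(z,v)=0$ and
$B(u,v)=1$. Then $zv$ and $w-uv$ lie in $F$, and
\[
 zw=z(w-uv)+u(zv)\in VF\subset G.\qedhere
\]
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorems \ref{first} and \ref{second}]
By Proposition~\ref{curve}, Section~3 applies, with $r=1$, $c=n-1$,
$\varphi(m)=mn+1$ and $\psi(m)=m(n+1)$.

If $F=S$, then $X$ has Hilbert polynomial $mn+1$, that is, degree $n$
and arithmetic genus $0$. So it is $\PP^1$ embedded by the complete
system of degree $n$, a rational normal curve. Conversely, a rational
normal curve has $\dim S_m=mn+1$, so $F=S$ by \eqref{dims}. Now
\eqref{dims} gives Theorem~\ref{first} and the inequality in
Theorem~\ref{second}.

Let $F\ne S$ and $(n,m)\ne(2,2)$. By Proposition~\ref{equality}, the
equality $\dim S_m=m(n+1)$ is equivalent to $G=S$. This condition
does not depend on $m$, so the equality holds for the given $m$ if
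and only if it holds for all large $m$. The latter says that
$\deg X=n+1$ and $p_a(X)=1$.
\end{proof}

For varieties of higher dimension, only the existence of good
coordinates is missing.

\begin{lemma}\label{bertini}
Every non-degenerate variety admits good coordinates.
\end{lemma}

\begin{proof}
Let $r\ge2$. We use Bertini's theorem \cite[Corollaire 6.11]{J}: in
any characteristic, a general hyperplane section of a variety of
dimension at least $2$ is reduced and irreducible. Such a section
$\{h=0\}$ of $X$ spans its hyperplane, since a linear form $\ell$
vanishing on it gives a regular, hence constant, function $\ell/h$.
Thus there is a dense open set $W$ of $(c+1)$-planes that cut $X$ in
a curve spanning the plane.

Take $\Lambda\in W$ and a $(c-1)$-plane $\Pi\subset\Lambda$ disjoint
from $X$, and let $x_0,\dots,x_r$ be equations of $\Pi$. The
$(c+1)$-planes through $\Pi$ correspond to the lines of $\PP^r$, and
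a general line corresponds to a member of $W$. In a primitive
relation \eqref{rel}, the common zeros of $a,a_0,\dots,a_c$ have
codimension at least $2$ in $\PP^r$, so a general line avoids them.
Restricting to such a line gives a primitive relation on a
non-degenerate curve. By Proposition~\ref{curve}, the restriction of
the form $a$ is a non-zero constant, and hence so is $a$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{park} and \ref{quadrics}]
Choose good coordinates. Comparing leading coefficients in
\eqref{dims} shows that $\deg X=c+1$ if and only if $F=S$. So
\eqref{dims} gives the formula and the inequality in
Theorem~\ref{park}.

Suppose that $F\ne S$ and $(c,m)\ne(1,2)$. By
Proposition~\ref{equality}, equality holds if and only if $G=S$. In
that case $S$ is free of rank $c+2$ over $P$, which means that $X$ is
arithmetically Cohen--Macaulay of degree $c+2$. Conversely, if $S$ is
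free of rank $c+2$, then $S/P_1S$ has dimension $c+2$ over $k$. The
images of $1,z_1,\dots,z_c,w$ in it are independent, since
$w\notin F_2=P_1S_1$. So these elements generate $S$ by the graded
Nakayama lemma. This proves Theorem~\ref{park}.

For $m=2$ the two bounds are $c(c+1)/2$ and $c(c+1)/2-1$, which gives
Theorem~\ref{quadrics} except for the claim on linear sections. Let
$S=G$, and let $Y=X\cap\Lambda$ be a one-dimensional linear section.
The $r-1$ equations of $\Lambda$ form a regular sequence in the
Cohen--Macaulay ring $S$. The quotient by them has depth $2$, so it
equals $\bigoplus_mH^0(\mathcal O_Y(m))$ and $Y$ is linearly normal.
Its Hilbert series is $(1+ct+t^2)/(1-t)^2$, so $Y$ has Hilbert
polynomial $(c+2)m$ and arithmetic genus~$1$.
\end{proof}

\end{document}
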